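\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathrm{loc}}}
\newcommand{\Linf}{\mathbf{L}^\infty}
\newcommand{\C}{\mathbf{C}}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nrm}[1]{\left\|#1\right\|_\infty}

\title{A Short Proof of the Stability and Total Variation\\
Estimates for Scalar Balance Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
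\noindent Let $u$ be the entropy solution to $\pt_t u+\Div f(t,x,u)=F(t,x,u)$
in $\R^N$. Colombo, Mercier and Rosini estimated the total variation of $u$ and
its dependence on $f$ and $F$. We derive both estimates, with smaller
constants, from one inequality in doubled variables. The key is a kernel that
contracts exponentially in time: its time derivative cancels the error caused
by the dependence of the flow on $x$.

\smallskip
\noindent\textit{Mathematics Subject Classification:} 35L65.
\end{abstract}

\section{Introduction}

Kru\v zkov's theory~\cite{K} provides unique entropy solutions to the two
problems
\begin{align}
 \pt_t u+\Div f(t,x,u)&=F(t,x,u), & u(0,x)&=u_o(x), \label{eq:u}\\
 \pt_t v+\Div g(t,x,v)&=G(t,x,v), & v(0,x)&=v_o(x), \label{eq:v}
\end{align}
where $t>0$ and $x\in\R^N$. The main result of Colombo, Mercier and
Rosini~\cite[Theorem~2.6]{CMR} bounds $u-v$ explicitly in terms of $f-g$,
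$F-G$ and $u_o-v_o$. It rests on their bound on the total variation of
$u$, \cite[Theorem~2.5]{CMR}. This note gives a short proof of both.

For flows depending only on $u$, and with no source, such estimates are due to
Lucier~\cite{L} and to Bouchut \& Perthame~\cite{BP}. Flows depending on $x$
were treated in~\cite{CK,KR}, with the total variation of the solution entering
as an unknown quantity. After~\cite{CMR}, L\'ecureux-Mercier~\cite{LM} improved
the constants and weakened the assumptions, keeping the same plan of proof.
Another route, followed in~\cite{CR} on bounded domains, differentiates a
parabolic approximation; it requires existence, regularity and convergence of
the approximate solutions.

The difficulty is the following. Let $L$ be the Lipschitz constant in $x$ of
the speed $\pt_u f$. Doubling the variables with a kernel $\mu(x-y)$ produces
the error
\[
 L\,|x-y|\,|\nabla\mu(x-y)|\;|u(t,x)-u(t,y)| ,
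\]
and for a compactly supported kernel $|z|\,|\nabla\mu(z)|$ is not bounded by a
multiple of $\mu(z)$. In~\cite{CMR} this is overcome by solving a differential
inequality with respect to the width of the kernel. That gives $u(t)\in\BV$ for
short times and smooth data. A second pass yields the constants, an
approximation and an iteration in time complete the bound, and a separate
doubling of variables then proves stability.

Here we observe that the speeds at $x$ and $y$ differ by at most $L|x-y|$, and
\emph{we let the kernel contract at the rate $L$}. Its time derivative then
cancels the error pointwise, and the total variation bound follows in one step,
for all times and all $\BV$ data. The same doubled inequality, with a fixed
kernel and one integration by parts, gives stability. The equation is never
approximated.

The other ingredients are known. The doubling of variables and the cone of
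dependence are Kru\v zkov's. Integrating by parts against the $\BV$ solution is
as in~\cite{BP,CMR}. Lemma~\ref{lem:bbm} is a form of the formula of Bourgain,
Brezis \& Mironescu~\cite{BBM} and D\'avila~\cite{D}, brought to this problem
in~\cite{CMR,LM}; we include its proof. Related double integrals are propagated
by Ben Belgacem \& Jabin~\cite{BJ} to obtain compactness. Our kernel is the
analogue of the time dependent penalization of $|x-y|$ that is customary in
Lipschitz estimates for Hamilton--Jacobi equations. We know of no earlier use
of it for the present problem.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:double} the
doubled inequality. The two theorems are proved in Sections~\ref{sec:tv}
and~\ref{sec:stab}. Section~\ref{sec:sharp}, which is not needed for them,
removes the dimension from the constants.

\section{Notation and Main Results}
\label{sec:main}

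Set $\R_+=\left]0,+\infty\right[$ and $\Omega=\R_+\times\R^N\times\R$. Vectors
carry the Euclidean norm and matrices the operator norm, and $\sign 0=0$. The
norm $\nrm{\cdot}$ is the supremum over all variables that are not displayed.
The operators $\dv$ and $\nabla$ act on the explicit space variable only, while
$\Div$ is the total divergence. We write
\begin{gather*}
 S_f=F-\dv f,\qquad S_g=G-\dv g,\\
 q_f(t,x,a,k)=\sign(a-k)\bigl(f(t,x,a)-f(t,x,k)\bigr)
 =\int_{\min\{a,k\}}^{\max\{a,k\}}\pt_uf(t,x,\xi)\dd\xi ,
\end{gather*}
and define $q_g$ likewise.

Let $W_N=\int_0^{\pi/2}(\cos\theta)^N\dd\theta$, and let $\omega_N$ be the
volume of the unit ball of $\R^N$, with $\omega_0=1$. Slicing the ball gives
$\omega_N=2W_N\,\omega_{N-1}$. Each hemisphere $\{|z|=1,\ \pm z_1>0\}$ projects
onto the unit ball of $\R^{N-1}$ with Jacobian $|z_1|$. Hence
\begin{equation}\label{eq:W}
 \text{the mean of $|z_1|$ on the unit sphere is}\quad
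 \frac{2\,\omega_{N-1}}{N\omega_N}=\frac1{NW_N},
\end{equation}
and in particular $NW_N\ge1$.

As in~\cite{CMR}, $\BV$ consists of the functions $w\in\Lloc(\R^N)$ whose total
variation $\tv(w)$ is finite. We use two elementary facts, see~\cite{AFP}:
$\tv$ is lower semicontinuous in $\Lloc$, and mollification does not increase it.

\begin{definition}
A function $u$, bounded on $\left]0,T\right[\times\R^N$ for every $T$, is an
entropy solution to~\eqref{eq:u} if $u(t)\to u_o$ in $\Lloc$ as $t\to0$ outside
a null set of times, and
\begin{equation}\label{eq:entropy}
\begin{split}
 \int_{\R_+}\!\int_{\R^N}\Bigl[\,&|u-k|\,\pt_t\varphi
 +q_f(t,x,u,k)\cdot\nabla\varphi\\
 &+\sign(u-k)\bigl(F(t,x,u)-\dv f(t,x,k)\bigr)\varphi\Bigr]\dd x\dd t\ge0
\end{split}
\end{equation}
for all $k\in\R$ and all nonnegative $\varphi\in\C_c^\infty(\R_+\times\R^N)$.
\end{definition}

The assumptions of~\cite{CMR} on a pair $(f,F)$ are the following.
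\begin{description}
\item[(H1)] $f\in\C^2(\Omega;\R^N)$, $F\in\C^1(\Omega;\R)$, and $\pt_uf$, $S_f$,
$\pt_uS_f$ are bounded.
\item[(H2)] $f\in\C^2(\Omega;\R^N)$, $F\in\C^1(\Omega;\R)$; the derivatives
$\nabla\pt_uf$, $\pt_t\pt_uf$, $\pt_t\dv f$, $\pt_tF$ are bounded; and
$\int_{\R_+}\!\int_{\R^N}\nrm{\nabla S_f(t,x,\cdot)}\dd x\dd t<+\infty$.
\item[(H3)] $f\in\C^1(\Omega;\R^N)$, $F\in\C^0(\Omega;\R)$; the derivatives
$\pt_uf$, $\pt_uF$ are bounded; and
$\int_{\R_+}\!\int_{\R^N}\nrm{S_f(t,x,\cdot)}\dd x\dd t<+\infty$.
\end{description}
We shall need neither the bounds on time derivatives in \textbf{(H2)} nor the
integrability in \textbf{(H3)}.

\begin{theorem}[Kru\v zkov~\cite{K}]
Under \textup{\textbf{(H1)}}, problem~\eqref{eq:u} has exactly one entropy
solution for each $u_o\in\Linf(\R^N)$. It has a representative
$t\mapsto u(t)$ that is right continuous from $\left[0,+\infty\right[$ to
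$\Lloc$, with $u(0)=u_o$.
\end{theorem}

This theorem only serves to specify the functions $u(t)$ and $v(t)$ to be
estimated. Since entropy solutions are bounded, so are all initial data, here
as in~\cite{CMR}.

\subsection{The Total Variation Bound}

Under \textbf{(H1)} and \textbf{(H2)} the function $\pt_uF$ is bounded. Define
\[
 L=\nrm{\nabla\pt_uf},\qquad
 \gamma_o=(2N+1)L+\nrm{\pt_uF},\qquad
 b(t)=\int_{\R^N}\nrm{\nabla S_f(t,x,\cdot)}\dd x .
\]

\begin{theorem}\label{thm:tv}
Let $(f,F)$ satisfy \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}}, and let
$u$ be the entropy solution to~\eqref{eq:u} with $u_o\in\BV$. For every $T>0$
we have $u(T)\in\BV$ and
\begin{equation}\label{eq:tv}
 \tv\bigl(u(T)\bigr)\le e^{\gamma_oT}\,\tv(u_o)
 +NW_N\int_0^Te^{\gamma_o(T-t)}\,b(t)\dd t .
\end{equation}
\end{theorem}

Theorem~2.5 of~\cite{CMR} is~\eqref{eq:tv} with the rate
$\kappa_o=NW_N\gamma_o\ge\gamma_o$, so it follows. The rate $\gamma_o$ is that
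of~\cite{LM}, where in addition the suprema are taken over smaller sets, a
refinement that we do not pursue. It is suggested in~\cite{LM} that the factor
$NW_N$ may be unavoidable when $f$ and $F$ depend on $u$. In fact one can
obtain the constants predicted by formally differentiating~\eqref{eq:u}.

\begin{proposition}\label{prop:sharp}
In~\eqref{eq:tv}, and in~\eqref{eq:stab} below, $\gamma_o$ may be replaced by
$L+\nrm{\pt_uF}$ and $NW_N$ by $1$.
\end{proposition}

\subsection{Dependence on the Flow and on the Source}

\begin{theorem}\label{thm:stab}
Let $(f,F)$ satisfy \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}}, let
$(g,G)$ satisfy \textup{\textbf{(H1)}}, and let $(f-g,F-G)$ satisfy
\textup{\textbf{(H3)}}. Let $u,v$ be the entropy solutions to~\eqref{eq:u},
\eqref{eq:v}, with $u_o\in\BV$. Fix $T,R>0$ and $x_o\in\R^N$, and set
\begin{gather*}
 \gamma=\nrm{\pt_uG},\qquad M=\nrm{\pt_ug},\qquad \delta=\nrm{\pt_u(f-g)},\\
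 B_t=\bigl\{x:|x-x_o|\le R+M(T-t)\bigr\},\qquad
 \Gamma(t)=\int_0^te^{\gamma(t-s)+\gamma_os}\dd s .
\end{gather*}
Then
\begin{equation}\label{eq:stab}
\begin{split}
 \int_{B_T}|u(T,x)-v(T,x)|\dd x\le{}& e^{\gamma T}\int_{B_0}|u_o-v_o|\dd x\\
 &+\delta\,\Gamma(T)\,\tv(u_o)+\delta\,NW_N\int_0^T\Gamma(T-t)\,b(t)\dd t\\
 &+\int_0^Te^{\gamma(T-t)}\int_{B_t}\nrm{(S_f-S_g)(t,x,\cdot)}\dd x\dd t .
\end{split}
\end{equation}
\end{theorem}

Note that $\Gamma(t)=(e^{\gamma_ot}-e^{\gamma t})/(\gamma_o-\gamma)$, or
$te^{\gamma t}$ if the two rates agree. Theorem~2.6 of~\cite{CMR}
is~\eqref{eq:stab} with $\gamma_o$ replaced by $\kappa_o$ and $\gamma$ by
\[
 \kappa=2NL+\nrm{\pt_uF}+\nrm{\pt_u(F-G)}\ \ge\ \gamma .
\]
The right side of~\eqref{eq:stab} is nondecreasing in both rates, so that
theorem follows in full. The term $2NL$ was already removed in~\cite{LM}, where
the rate is $\nrm{\pt_uF}+\nrm{\pt_u\dv(g-f)}$. Two special cases are classical.
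\begin{enumerate}
\item For $f=g$ and $F=G$ we find Kru\v zkov's estimate, with rate
$\nrm{\pt_uF}$.
\item For flows depending only on $u$, and $F=G=0$, the error due to the flows
is $T\,\delta\,\tv(u_o)$.
\end{enumerate}

\section{The Doubled Inequality}
\label{sec:double}

In this section $(f,F)$, $(g,G)$ and the notation are as in
Theorem~\ref{thm:stab}. The choice $(g,G)=(f,F)$ is allowed. By the integral
formula for $q_f$, the functions $q_f$, $q_g$ and $\dv q_f$ are continuous,
symmetric in $(a,k)$ and Lipschitz in $a$, and
\begin{equation}\label{eq:q}
\begin{gathered}
 |q_g(t,x,a,k)|\le M|a-k|,\qquad |\dv q_f(t,x,a,k)|\le NL|a-k|,\\
 |q_f(t,x,a,k)-q_f(t,y,a,k)|\le L\,|x-y|\,|a-k| .
\end{gathered}
\end{equation}
Take a smooth nonincreasing $\Theta$, equal to $1$ on $\left]-\infty,0\right]$
and to $0$ on $\left[1,+\infty\right[$. For $\theta\in\left]0,1\right]$ let
\[
 \psi(t,x)=\Theta\left(\frac{|x-x_o|-R-M(T-t)}{\theta}\right).
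\]
Fix $T'>T$ with $M(T'-T)<R$. For $t\le T'$, the function $\psi$ is smooth and
\begin{equation}\label{eq:psi}
 \pt_t\psi+M|\nabla\psi|=0,\qquad \mathbf 1_{B_t}\le\psi\le1,\qquad
 \lim_{\theta\to0}\psi=\mathbf 1_{B_t} .
\end{equation}

Let $\mu(t,z)\ge0$ be any smooth kernel on $\left[0,+\infty\right[\times\R^N$
that vanishes for $|z|\ge1$. With the abbreviations $u=u(t,y)$, $v=v(t,x)$,
$\psi=\psi(t,x)$, and with $\mu$ and its derivatives evaluated at $(t,x-y)$,
define the integrals over $\R^N\times\R^N$
\begin{align*}
 E(t)&=\iint|u-v|\,\mu\,\psi\dd x\dd y,\\
 J(t)&=\iint\Bigl[|u-v|\,\pt_t\mu
   +\bigl(q_g(t,x,u,v)-q_f(t,y,u,v)\bigr)\cdot\nabla\mu\\
   &\hspace{6cm}+\dv q_f(t,y,u,v)\,\mu\Bigr]\psi\dd x\dd y,\\
 K(t)&=\iint|S_f(t,y,u)-S_g(t,x,u)|\,\mu\,\psi\dd x\dd y .
\end{align*}

\begin{lemma}\label{lem:double}
We have
\begin{equation}\label{eq:main}
 e^{-\gamma T}E(T)\le E(0)+\int_0^Te^{-\gamma t}\bigl(J(t)+K(t)\bigr)\dd t
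\end{equation}
and
\begin{equation}\label{eq:K}
 K(t)\le b(t)\int|z|\,\mu(t,z)\dd z
 +\int\mu(t,z)\dd z\int\nrm{(S_f-S_g)(t,x,\cdot)}\psi\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\chi\in\C_c^\infty(\left]0,T'\right[)$, put
$\varphi(t,x,y)=\chi(t)\,\psi(t,x)\,\mu(t,x-y)$, and let $\nu_\eta$ be a
mollifier on $\R$ of small width $\eta$. For the moment write $u=u(s,y)$ and
$v=v(t,x)$. Apply~\eqref{eq:entropy} with the test function
$\varphi\,\nu_\eta(t-s)$ twice: to $u$ in the variables $(s,y)$ with $k=v$, and
to $v$ in the variables $(t,x)$ with $k=u$. Integrate over the remaining
variables and add. The derivatives of $\nu_\eta$ cancel. The two source terms
add up to $\varphi\,\nu_\eta$ times
\begin{align*}
 &\sign(u-v)\bigl[F(s,y,u)-\dv f(s,y,v)-G(t,x,v)+\dv g(t,x,u)\bigr]\\
 &\quad=\dv q_f(s,y,u,v)
 +\sign(u-v)\bigl[S_f(s,y,u)-S_g(t,x,u)+G(t,x,u)-G(t,x,v)\bigr]\\
 &\quad\le\dv q_f(s,y,u,v)+|S_f(s,y,u)-S_g(t,x,u)|+\gamma\,|u-v|\ =:\ Z .
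\end{align*}
Therefore
\[
 \iiiint\bigl[|u-v|\,\pt_t\varphi+q_g(t,x,u,v)\cdot\nabla_x\varphi
 +q_f(s,y,u,v)\cdot\nabla_y\varphi+Z\varphi\bigr]\,\nu_\eta(t-s)
 \dd x\dd y\dd s\dd t\ge0 .
\]
The bracket is a continuous function of $(s,t,x,y,u,v)$, and these variables
range in a compact set. Since translations are continuous in $\Lloc$, letting
$\eta\to0$ amounts to setting $s=t$.

Now expand the derivatives of $\varphi$. Those falling on $\psi$ contribute
$\chi\mu\,(|u-v|\,\pt_t\psi+q_g\cdot\nabla\psi)$, which is nonpositive
by~\eqref{eq:q} and~\eqref{eq:psi}. The others give
\[
 \int_0^{T'}\bigl[\chi'E+\chi\,(\gamma E+J+K)\bigr]\dd t\ge0 ,
\]
that is, $E'\le\gamma E+J+K$ in the sense of distributions. Here $E$, $J$, $K$
are bounded and $E$ is right continuous on $\left[0,T'\right[$. Hence
$e^{-\gamma t}E(t)-\int_0^te^{-\gamma s}(J+K)\dd s$ is nonincreasing there,
which proves~\eqref{eq:main}.

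Finally, with $z=x-y$,
\[
 |S_f(t,y,u)-S_g(t,x,u)|\le|z|\int_0^1\nrm{\nabla S_f(t,x-rz,\cdot)}\dd r
 +\nrm{(S_f-S_g)(t,x,\cdot)} .
\]
Multiplying by $\mu\psi$ and integrating first in $x$, then in $z$,
gives~\eqref{eq:K}.
\end{proof}

\section{Proof of Theorem~\ref{thm:tv}}
\label{sec:tv}

Fix a smooth $\rho\ge0$ on $\R^N$ with integral $1$, supported in the unit
ball, which is a nonincreasing function of $|z|$. For
$\lambda\in\left]0,1\right]$ let $\rho_\lambda(z)=\lambda^{-N}\rho(z/\lambda)$,
and let $C_1=\int|z_1|\,\rho(z)\dd z$. By rotation invariance and~\eqref{eq:W},
\begin{equation}\label{eq:moments}
 \int|p\cdot z|\,\rho_\lambda(z)\dd z=C_1\lambda\,|p|\quad(p\in\R^N),\qquad
 \int|z|\,\rho_\lambda(z)\dd z=NW_N\,C_1\lambda .
\end{equation}

\begin{lemma}\label{lem:bbm}
For $w\in\Lloc(\R^N)$ set
\[
 D_{\lambda,R}(w)=\frac1{C_1\lambda}\int_{|x|\le R}\int_{\R^N}
 |w(x)-w(x-z)|\,\rho_\lambda(z)\dd z\dd x .
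\]
Then $D_{\lambda,R}(w)\le\tv(w)$ and
$\tv(w)\le\sup_{R>0}\liminf_{\lambda\to0}D_{\lambda,R}(w)$.
\end{lemma}

\begin{proof}
If $w$ is smooth, then $w(x)-w(x-z)=\int_0^1\nabla w(x-rz)\cdot z\dd r$.
Integrating first in $x$ and using~\eqref{eq:moments}, we get
$D_{\lambda,R}(w)\le\tv(w)$. The same formula gives
$D_{\lambda,R}(w)\to\int_{|x|\le R}|\nabla w|\dd x$ as $\lambda\to0$.

In general, let $w_\varepsilon=w*\rho_\varepsilon$. Then
$D_{\lambda,R}(w)=\lim_{\varepsilon\to0}D_{\lambda,R}(w_\varepsilon)\le\tv(w)$.
By Jensen's inequality $D_{\lambda,R}(w_\varepsilon)\le D_{\lambda,R+1}(w)$,
so that
\[
 \int_{|x|\le R}|\nabla w_\varepsilon|\dd x
 \le\liminf_{\lambda\to0}D_{\lambda,R+1}(w).
\]
Take the supremum over $R$, let $\varepsilon\to0$, and use the lower
semicontinuity of $\tv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Apply Lemma~\ref{lem:double} with $(g,G,v)=(f,F,u)$ and $x_o=0$, so that
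$\gamma_o=\gamma+(2N+1)L$. Choose the contracting kernel
\[
 \mu(t,z)=e^{-NLt}\rho_\lambda(e^{Lt}z)=e^{-2NLt}\rho_{\lambda(t)}(z),
 \qquad \lambda(t)=\lambda\,e^{-Lt}.
\]
Then $\pt_t\mu=-NL\mu+L\,z\cdot\nabla\mu$. Since $\mu$ is radial and
nonincreasing in $|z|$, we have $z\cdot\nabla\mu=-|z|\,|\nabla\mu|$, and thus
\[
 \pt_t\mu+L\,|z|\,|\nabla\mu|+NL\,\mu=0 .
\]
By~\eqref{eq:q}, the bracket in $J$ is at most $|u-v|$ times the left side.
Hence $J\le0$.

By~\eqref{eq:K} and~\eqref{eq:moments},
$K(t)\le C_1\lambda\,NW_N\,e^{-(2N+1)Lt}\,b(t)$. By Lemma~\ref{lem:bbm},
$E(0)\le C_1\lambda\,\tv(u_o)$. By~\eqref{eq:psi},
$E(T)\ge C_1\lambda\,e^{-(2N+1)LT}D_{\lambda(T),R}\bigl(u(T)\bigr)$.
Dividing~\eqref{eq:main} by $C_1\lambda$, we obtain
\[
 e^{-\gamma_oT}D_{\lambda(T),R}\bigl(u(T)\bigr)\le
 \tv(u_o)+NW_N\int_0^Te^{-\gamma_ot}\,b(t)\dd t .
\]
The right side depends neither on $\lambda$ nor on $R$, so
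Lemma~\ref{lem:bbm} gives~\eqref{eq:tv}.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}
\label{sec:stab}

This time the kernel is fixed: $\mu(t,z)=\rho_\lambda(z)$.

\begin{lemma}\label{lem:J}
For this kernel, $J(t)\le(\delta+L\lambda)\,\tv\bigl(u(t)\bigr)$.
\end{lemma}

\begin{proof}
Fix $t$, and let $J[w]$ be the integral $J(t)$ with $u(t,y)$ replaced by a
smooth function $w(y)$. For fixed $x$ and $k=v(t,x)$, the field
\[
 H(y)=q_g\bigl(t,x,w(y),k\bigr)-q_f\bigl(t,y,w(y),k\bigr)
\]
is locally Lipschitz. For almost every $y$,
\[
 \Div H+\dv q_f(t,y,w,k)
 =\sign(w-k)\bigl(\pt_ug(t,x,w)-\pt_uf(t,y,w)\bigr)\cdot\nabla w .
\]
Indeed, on $\{w\ne k\}$ this is the chain rule. On $\{w=k\}$ all three terms
vanish almost everywhere, because the derivative of a Lipschitz function
vanishes almost everywhere on its zero set. Since
$\int H\cdot(\nabla\rho_\lambda)(x-y)\dd y=\int\rho_\lambda(x-y)\Div H\dd y$,
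we find
\begin{equation}\label{eq:Jw}
 J[w]\le\iint\Bigl|\bigl(\pt_ug(t,x,w(y))-\pt_uf(t,y,w(y))\bigr)
 \cdot\nabla w(y)\Bigr|\,\rho_\lambda(x-y)\,\psi\dd x\dd y .
\end{equation}
The difference of the two speeds has norm at most $\delta+L|x-y|$, whence
$J[w]\le(\delta+L\lambda)\,\tv(w)$. Now take $w=u(t)*\rho_\varepsilon$. Then
$\tv(w)\le\tv(u(t))$, and $J[w]\to J(t)$ as $\varepsilon\to0$, since the
integrand of $J[w]$ is Lipschitz in $w$ and has compact support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Insert Lemma~\ref{lem:J} and~\eqref{eq:K} in~\eqref{eq:main}. The function $b$
is integrable, and $\tv(u(t))$ is bounded on $[0,T]$ by Theorem~\ref{thm:tv}.
So the terms with a factor $\lambda$ vanish as $\lambda\to0$, while
$E(t)\to\int|u(t,x)-v(t,x)|\,\psi\dd x$ by the continuity of translations.
Next let $\theta\to0$. By~\eqref{eq:psi} and dominated convergence,
\begin{align*}
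 \int_{B_T}|u(T)-v(T)|\dd x\le{}&e^{\gamma T}\int_{B_0}|u_o-v_o|\dd x
 +\delta\int_0^Te^{\gamma(T-t)}\,\tv\bigl(u(t)\bigr)\dd t\\
 &+\int_0^Te^{\gamma(T-t)}\int_{B_t}\nrm{(S_f-S_g)(t,x,\cdot)}\dd x\dd t .
\end{align*}
Finally, \eqref{eq:tv} and Fubini's theorem give
\[
 \int_0^Te^{\gamma(T-t)}\,\tv\bigl(u(t)\bigr)\dd t
 \le\Gamma(T)\,\tv(u_o)+NW_N\int_0^T\Gamma(T-t)\,b(t)\dd t ,
\]
and~\eqref{eq:stab} is proved.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}
\label{sec:sharp}

Once $u(t)$ is known to be in $\BV$, the fixed kernel can also be used to
compare $u$ with itself.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $(g,G,v)=(f,F,u)$, $x_o=0$ and $\mu=\rho_\lambda$, and fix $R$, $\theta$
and $t>0$. In~\eqref{eq:Jw}, with $w=u(t)*\rho_\varepsilon$, and in $K(t)$, the
variables $x,y,w,u$ stay in a compact set independent of $\lambda$ and
$\varepsilon$. On this set $\nabla\pt_uf$ and $\nabla S_f$ are uniformly
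continuous. Hence, for $z=x-y$ with $|z|\le\lambda$,
\begin{align*}
 \bigl(\pt_uf(t,x,w)-\pt_uf(t,y,w)\bigr)\cdot\nabla w
 &=z\cdot\bigl(A\,\nabla w\bigr)+o(\lambda)\,|\nabla w|,\\
 S_f(t,x,u)-S_f(t,y,u)&=z\cdot\nabla S_f(t,y,u)+o(\lambda),
\end{align*}
uniformly in $x,y,\varepsilon$. Here $A_{ij}=\pt_{x_i}\pt_uf_j(t,y,w(y))$, so
$|A|\le L$. The vectors $A\,\nabla w$ and $\nabla S_f(t,y,u(t,y))$ do not
depend on $x$. In the leading terms we may therefore bound $\psi$ by $1$ and
integrate in $z$ by the first identity in~\eqref{eq:moments}. Letting
$\varepsilon\to0$ and then $\lambda\to0$, we get
\[
 \limsup_{\lambda\to0}\frac{J(t)+K(t)}{C_1\lambda}
 \le L\,\tv\bigl(u(t)\bigr)+b(t).
\]
By Lemma~\ref{lem:J} and~\eqref{eq:K}, the quotient is bounded above, for all
$\lambda$, by $C_1^{-1}\bigl(L\,\tv(u(t))+b(t)\bigr)$, which is integrable on
$[0,T]$. Divide~\eqref{eq:main} by $C_1\lambda$. Fatou's lemma and
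Lemma~\ref{lem:bbm} yield, for every $T>0$,
\[
 e^{-\gamma T}\,\tv\bigl(u(T)\bigr)\le\tv(u_o)
 +\int_0^Te^{-\gamma t}\bigl(L\,\tv(u(t))+b(t)\bigr)\dd t ,
 \qquad\gamma=\nrm{\pt_uF}.
\]
Gronwall's lemma gives the improved form of~\eqref{eq:tv}. Using it in the last
step of Section~\ref{sec:stab} gives the improved form of~\eqref{eq:stab}.
\end{proof}

\end{document}
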